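\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
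\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\title{Separating Almost Orthogonality from Almost Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The almost orthogonality number $\fa^*$ is the least size of an infinite
maximal family of nonzero, pairwise orthogonal projections in the Calkin
algebra. Farah and Wofsey asked whether it equals the almost disjointness
number $\fa$. We prove that $\aleph_1=\fa^*<\fa=\aleph_2$ is consistent
with ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Every set $A\subseteq\omega$ determines a coordinate projection $\Pi_A$ on
$\ell_2(\omega)$, and $A\cap B$ is finite exactly when $\Pi_A\Pi_B$ is
compact. So the cardinal characteristics of $\mathcal P(\omega)/\mathrm{fin}$
have counterparts in the Calkin algebra, the quotient of the bounded
operators by the compact ones. Do the values change when noncommuting
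projections are admitted?

The counterpart of the almost disjointness number $\fa$ is the \emph{almost
orthogonality number} $\fa^*$. Wofsey \cite{Wofsey} proved that Martin's
Axiom implies $\fa^*=\mathfrak c$, and that
\[
 \aleph_1=\fa=\fa^*<\mathfrak c
\]
is consistent. Bice \cite{Bice} gave further constructions of small maximal
families of projections. The two cardinals cannot be compared in the obvious
way, because the projections given by a maximal almost disjoint family need
not form a maximal family \cite{Wofsey}. Farah and Wofsey posed the problem
as follows.

\begin{question}[\cite{FW}]\label{q:main}
Is $\fa=\fa^*$? Does either of $\fa\leq\fa^*$ and $\fa^*\leq\fa$ hold?
\end{question}

To our knowledge, no model separating these cardinals was known. We show
that ZFC proves neither the equality nor the first inequality. The second
inequality is not decided here.

\begin{theorem}[Main Theorem]\label{thm:main}
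Assume CH and $2^{\aleph_1}=\aleph_2$. There is a ccc forcing extension in
which
\[
 \aleph_1=\fa^*<\fa=\mathfrak c=\aleph_2.
\]
\end{theorem}

Our counting estimate resembles one in Rodrigues's proof that the rearrangement number
is $\nonM$ \cite{Rodrigues}. There, Bessel's inequality shows that each
permutation spoils only a bounded number of candidates in an orthogonal list,
so one list serves against all permutations. Lemma~\ref{lem:count} is a
similar bound for almost orthogonal projections. It replaces $\aleph_1$
requirements by countably many, which keeps the ideals in our construction
$F_\sigma$. The slaloms of \cite{Rodrigues} are not needed for the Main
Theorem, but they appear in a short ZFC application in
Section~\ref{sec:conclusion}.

The construction of ultrafilters for Mathias forcing by compactness and
$F_\sigma$ approximations comes from Canjar \cite{Canjar} and from the models
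of $\mathfrak b<\fa$ of Shelah \cite{Shelah} and Brendle \cite{Brendle}. The
property we preserve is modeled on the Shelah--Stepr\=ans property of almost
disjoint families \cite{BGHR}. The closest earlier separation that we know is
the consistency of $\fa_{\mathrm{closed}}<\fa$, due to Brendle and Raghavan
\cite{BR}.

\section{Notation and previous results}

We work in the complex Hilbert space $\ell_2(\omega)$. All projections are
orthogonal, and $\Pi_L$ is the projection onto a closed subspace $L$. In a
forcing extension, a ground model operator is identified with the operator
having the same matrix. Clubs and stationary sets are subsets of $\omega_1$.
For the classical cardinal characteristics we refer to \cite{Blass}.

\begin{definition}
A family of infinite subsets of $\omega$ is \emph{almost disjoint} if distinct
members have finite intersection. The least size of an infinite maximal such
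family is $\fa$.

Projections $P$ and $Q$ are \emph{almost orthogonal} if $PQ$ is compact. An
\emph{almost orthogonal family} is a set of pairwise almost orthogonal
projections of infinite rank. The least size of an infinite maximal such
family is $\fa^*$.
\end{definition}

We write $1_I(T)$ for the spectral projections of a self-adjoint operator
$T$. If $T\geq0$ and $c>0$, then
\begin{equation}\label{eq:markov}
 \|1_{[c,\infty)}(T)v\|^2\leq c^{-1}\langle Tv,v\rangle.
\end{equation}
The following facts are standard.

\begin{lemma}\label{lem:lift}\leavevmode
\begin{enumerate}
\item If $P_0,P_1,\ldots$ is a finite or infinite sequence of pairwise almost
orthogonal projections, there are pairwise orthogonal projections
$\tilde P_i$ such that $\tilde P_0=P_0$ and each $P_i-\tilde P_i$ is compact.
\item A countably infinite almost orthogonal family is not maximal.
\end{enumerate}
\end{lemma}

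\begin{proof}
For (1), proceed recursively. Put $G=1-\sum_{j<i}\tilde P_j$ and $T=GP_iG$.
Then $T-P_i$ is compact, so the essential spectrum of $T$ lies in $\{0,1\}$.
Hence $\tilde P_i=1_{(1/2,1]}(T)$ is a compact perturbation of $T$, and
$\tilde P_i\leq G$.

For (2), choose a unit vector in each $\ran\tilde P_i$, and let $Q$ project
onto their closed span. Each $\tilde P_iQ$ has rank one.
\end{proof}

We use the stationary form of the $\Delta$-system lemma, a consequence of
Fodor's lemma: a sequence of finite sets indexed by a stationary set forms a
$\Delta$-system on a stationary subset.

For a nonprincipal ultrafilter $\cU$ on $\omega$, Mathias forcing
$\mathbb M(\cU)$ consists of the pairs $(s,A)$ with $s$ finite, $A\in\cU$, and
$s\subseteq\min A$. We have $(s',A')\leq(s,A)$ if
$s\subseteq s'\subseteq s\cup A$ and $A'\subseteq A$. This forcing is
$\sigma$-centered and adds an infinite set almost contained in every member
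of $\cU$.

\section{A counting estimate}\label{sec:count}

Fix pairwise orthogonal projections $D_n$ $(n<\omega)$ of infinite rank whose
sum is the identity. Let $S$ be the set of normalizations of the nonzero,
finitely supported vectors with coordinates in $\mathbb Q+i\mathbb Q$. It is
countable and dense in the unit sphere. For $m\geq1$ and a projection $R$, put
\[
 S_m=\{v\in S:\|D_nv\|^2<1/m\text{ for all }n<m\},\qquad
 S_m(R)=\{v\in S_m:\|Rv\|^2>1-1/m\}.
\]
These sets decrease with $m$. Any sequence with $v_m\in S_m$ is weakly null,
so
\begin{equation}\label{eq:compact}
 \lim_{m\to\infty}\sup_{v\in S_m}\|Kv\|=0\qquad\text{for every compact operator }K.
\end{equation}
Throughout, $o(1)$ denotes a quantity that tends to zero as $m\to\infty$,
uniformly over the vectors $v$ under consideration.

In this section, $\cP$ is an almost orthogonal family containing all the
$D_n$. For a fixed finite $F\subseteq\cP$ and $v\in S_m$, expanding the square
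and applying \eqref{eq:compact} to the cross terms gives Bessel's inequality
in the form
\begin{equation}\label{eq:bessel}
 0\leq\Bigl\|v-\sum_{P\in F}Pv\Bigr\|^2=1-\sum_{P\in F}\|Pv\|^2+o(1).
\end{equation}

\begin{definition}
A \emph{weight} is a finitely supported function $x:\cP\to[0,1]$ that vanishes
on all the $D_n$ and whose \emph{defect} $d(x)=1-\sum_Px(P)$ is nonnegative.
We write $\delta_P$ for the indicator function of $\{P\}$. A
\emph{neighborhood} of $x$ is a set
\[
 N(x,F,\varepsilon)=\bigl\{v\in S:\bigl|\|Pv\|^2-x(P)\bigr|<\varepsilon
 \text{ for all }P\in F\bigr\},
\]
where $F\subseteq\cP$ is finite and $\varepsilon>0$. We abbreviate
\[
 N_m(x)=N\bigl(x,\ \supp x\cup\{D_n:n<m\},\ 1/m\bigr).
\]
\end{definition}

Thus $N_m(x)\subseteq S_m$ and $N_m(\delta_P)=S_m(P)$.

\begin{lemma}\label{lem:count}
Let $x$ and $x_k$ $(k<\omega)$ be weights. Suppose that each $x_k$ agrees with
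$x$ on $\supp x$, and that the sets $\supp x_k\setminus\supp x$ are pairwise
disjoint. Then, for every finite $F\subseteq\cP$ and $\varepsilon>0$,
\[
 \bigl|\{k:d(x_k)<\varepsilon\text{ and }
 N_m(x_k)\not\subseteq N(x,F,\varepsilon)\text{ for all }m\}\bigr|\leq|F|.
\]
\end{lemma}

\begin{proof}
The set $F$ meets $\supp x_k\setminus\supp x$ for at most $|F|$ values of $k$.
Take any other $k$ with $d(x_k)<\varepsilon$, and let $v\in N_m(x_k)$ and
$P\in F$. If $P\in\supp x$, then $\bigl|\|Pv\|^2-x(P)\bigr|<1/m$. Otherwise
$x(P)=0$ and $P\notin\supp x_k$, and \eqref{eq:bessel} gives
\[
 \|Pv\|^2\leq1-\sum_{Q\in\supp x_k}\|Qv\|^2+o(1)=d(x_k)+o(1).
\]
Hence $N_m(x_k)\subseteq N(x,F,\varepsilon)$ for large $m$.
\end{proof}

\begin{definition}
A \emph{packet} is a nonempty finite subset of $S$. A set $X$ of packets
\emph{clusters at} a weight $x$ if every neighborhood of $x$ includes a packet
from $X$. A projection $R$, not necessarily in $\cP$, \emph{captures} $X$ if
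every $S_m(R)$ includes a packet from $X$.
\end{definition}

\begin{corollary}\label{cor:count}
Let $x$ and $x_k$ be as in Lemma~\ref{lem:count}, with $d(x_k)\to0$. If every
$N_m(x_k)$ includes a packet from $X$, then $X$ clusters at $x$. In
particular:
\begin{enumerate}
\item if $R\in\cP$ captures $X$, then $X$ clusters at $\delta_R$;
\item if infinitely many members of $\cP$ capture $X$, then $X$ clusters at $0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the lemma, every neighborhood of $x$ includes some $N_m(x_k)$. Note that no
$D_n$ captures $X$. For (1), take $x=x_k=\delta_R$. For (2), take $x=0$ and
$x_k=\delta_{R_k}$, where the $R_k$ are distinct and capture $X$.
\end{proof}

Removing the components that a weight accounts for reduces clustering at that
weight to clustering at $0$.

\begin{lemma}\label{lem:reduce}
Suppose that $X$ clusters at $x$ and $d=d(x)>0$. There are countably many sets
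of packets $X_l$, each clustering at $0$, such that whenever all of them
cluster at a weight $y$, the set $X$ clusters at $x+dy$.
\end{lemma}

\begin{proof}
Put $T=1-\sum_{P\in\supp x}P$. By \eqref{eq:bessel}, $\|Tv\|^2=d+o(1)$ for
$v\in N_m(x)$. Fix $m_0$ such that $Tv\neq0$ on $N_{m_0}(x)$. For $m\geq m_0$
and $v\in N_m(x)$, choose $w_m(v)\in S$ within $1/m$ of $Tv/\|Tv\|$.

If $P\in\supp x$, then $PT$ is compact. If $P\in\cP\setminus\supp x$, then
$PT-P$ is compact. In both cases \eqref{eq:compact} gives
\begin{equation}\label{eq:residual}
 \|Pv\|^2=x(P)+d\,\|Pw_m(v)\|^2+o(1)\qquad(v\in N_m(x)).
\end{equation}
For $l\geq m_0$, let
\[
 X_l=\{w_m[E]:m\geq l,\ E\in X,\ E\subseteq N_m(x)\}.
\]
Fix a finite $F\subseteq\cP$ and $\varepsilon>0$. Choose $m_1\geq m_0$ so that
the error in \eqref{eq:residual} is less than $\varepsilon$ for all $P\in F$
and $m\geq m_1$. For each $m\geq m_1$, some $E\in X$ is included in
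$N_m(x)\cap N(x,F,\varepsilon)$, and then
$w_m[E]\subseteq N(0,F,2\varepsilon/d)$. So every $X_l$ clusters at $0$.

If $X_{m_1}$ clusters at $y$, there are $m\geq m_1$ and $E\in X$ with
$E\subseteq N_m(x)$ and $w_m[E]\subseteq N(y,F,\varepsilon)$. Then
$E\subseteq N(x+dy,F,2\varepsilon)$, which proves the remaining assertion.
\end{proof}

\section{The almost orthogonal family}\label{sec:family}

We construct the family that will witness $\fa^*=\aleph_1$. There are two
kinds of steps. The first captures given sets of packets. The second divides
captured vectors equally between two projections, and it is here that
noncommutativity is used.

\begin{lemma}\label{lem:capture}
Let $\cQ$ be a countable almost orthogonal family containing all the $D_n$.
Let $\cX$ be a countable collection of sets of packets, each clustering at $0$
relative to $\cQ$. There is a projection $R$ of infinite rank, almost
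orthogonal to every member of $\cQ$, that captures every $X\in\cX$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift}(2), we may assume that $\cX\neq\varnothing$. Enumerate
$\cQ$ as $(P_i)_{i\geq1}$, and let $(X_k)_{k\geq1}$ list each member of $\cX$
infinitely often. We choose pairwise orthogonal finite-dimensional subspaces
$V_k$.

At step $k$, put $T=\sum_{i\leq k}P_i$ and $L_0=\ran1_{[0,4^{-k})}(T)$. Let $L$
consist of the vectors in $L_0$ orthogonal to all $V_j$ with $j<k$. By
\eqref{eq:markov},
\[
 \|v-\Pi_Lv\|^2\leq4^k\sum_{i\leq k}\|P_iv\|^2+\|(\Pi_{L_0}-\Pi_L)v\|^2.
\]
The operator $\Pi_{L_0}-\Pi_L$ has finite rank. By \eqref{eq:compact}, the
right side is less than $1/k$ on some neighborhood of $0$ included in $S_k$.
Choose $E_k\in X_k$ inside this neighborhood, and let $V_k$ be the span of
$\Pi_L[E_k]$. For $v\in E_k$ we have $\Pi_{V_k}v=\Pi_Lv$, so
$\|\Pi_{V_k}v\|^2>1-1/k$. In particular, $V_k\neq\{0\}$.

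Let $R=\sum_k\Pi_{V_k}$. Then $E_k\subseteq S_k(R)$, so $R$ captures every
$X\in\cX$. Since $V_k\subseteq L_0$, we have $\|P_i\Pi_{V_k}\|\leq2^{-k}$ for
$i\leq k$. Therefore each $P_iR$ is a norm limit of operators of finite rank.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $\cQ$ be as above, and let $R$ be a projection of infinite rank almost
orthogonal to its members. Let $Q_k$ $(k<\omega)$ be any pairwise orthogonal
projections. There are pairwise orthogonal projections $P^+$ and $P_k^-$
$(k<\omega)$ of infinite rank, all almost orthogonal to the members of $\cQ$,
such that for each $k$,
\begin{equation}\label{eq:half}
 \|P^+v\|^2=\tfrac12+o(1),\qquad\|P_k^-v\|^2=\tfrac12+o(1)
 \qquad\bigl(v\in S_m(R)\cap S_m(Q_k)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Define projections recursively by
\[
 G_0=R,\qquad\Lambda_k=1_{(1/2,1]}(G_kQ_kG_k),\qquad G_{k+1}=G_k-\Lambda_k.
\]
As $\Lambda_k\leq G_k$, the $\Lambda_k$ are pairwise orthogonal and lie below
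$R$.

Fix $k$, let $v\in S_m(R)\cap S_m(Q_k)$, and write $u\approx u'$ for
$\|u-u'\|=o(1)$. Then $G_0v\approx v$, $Q_kv\approx v$, and $Q_jv\approx0$ for
$j\neq k$. If $j<k$ and $G_jv\approx v$, then
$\langle G_jQ_jG_jv,v\rangle=o(1)$. So $\Lambda_jv\approx0$ by
\eqref{eq:markov}, and $G_{j+1}v\approx v$. It follows that $G_kv\approx v$.
Applying \eqref{eq:markov} to $1-G_kQ_kG_k$, we obtain $\Lambda_kv\approx v$.

By Lemma~\ref{lem:lift}, there is a projection $R'$ of infinite rank that is
orthogonal to $R$ and almost orthogonal to the members of $\cQ$. Split its
range into pairwise orthogonal infinite-dimensional closed subspaces $L$ and
$L_k$ $(k<\omega)$. Fix a linear isometry $U:\ran R\to L$, and define the new
projections by
\[
 \ran P^+=\{u+Uu:u\in\ran R\},\qquad
 \ran P_k^-=\{u-Uu:u\in\ran\Lambda_k\}\oplus L_k.
\]
These ranges are infinite-dimensional and pairwise orthogonal. The projections
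lie below $R+R'$, so they are almost orthogonal to the members of $\cQ$. For
$u\in\ran\Lambda_k$, the vectors $P^+u=(u+Uu)/2$ and $P_k^-u=(u-Uu)/2$ both have
squared norm $\|u\|^2/2$. Taking $u=\Lambda_kv$ gives \eqref{eq:half}.
\end{proof}

Now assume CH in the ground model $V$, and enumerate all sets of packets as
$(X_\xi)_{\xi<\omega_1}$. Fix stationary sets $W_k$ $(k<\omega)$ and $W'_\mu$
$(\mu<\omega_1)$, all pairwise disjoint, with $\min W'_\mu>\mu$. Call $\alpha$
\emph{plain} if it belongs to no $W'_\mu$.

We build a continuous increasing chain of countable almost orthogonal families
$\cP_\alpha$, starting with $\cP_0=\{D_n:n<\omega\}$. Stage $\alpha$ has three
parts.
\begin{enumerate}
\item By Lemma~\ref{lem:capture}, choose a projection $R_\alpha$ of infinite
rank, almost orthogonal to the members of $\cP_\alpha$, that captures each
$X_\xi$ with $\xi<\alpha$ which clusters at $0$ relative to $\cP_\alpha$.
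\item Choose pairwise orthogonal projections $Q_k^\alpha$ $(k<\omega)$ such
that
\begin{equation}\label{eq:Q}
 (1-Q_k^\alpha)R_\beta\text{ is compact for all }\beta\in W_k\cap\alpha.
\end{equation}
To do so, apply Lemma~\ref{lem:lift}(1) to the $R_\beta$ with $\beta<\alpha$
plain, which belong to $\cP_\alpha$, and put
$Q_k^\alpha=\sum_{\beta\in W_k\cap\alpha}\tilde R_\beta$.
\item If $\alpha$ is plain, put $\cP_{\alpha+1}=\cP_\alpha\cup\{R_\alpha\}$. If
$\alpha\in W'_\mu$, apply Lemma~\ref{lem:twist} to $\cP_\alpha$, $R_\alpha$, and
$(Q_k^\mu)_{k<\omega}$, and put
$\cP_{\alpha+1}=\cP_\alpha\cup\{P_\alpha^+\}\cup\{P_{\alpha,k}^-:k<\omega\}$.
\end{enumerate}

From now on $\cP=\bigcup_{\alpha<\omega_1}\cP_\alpha$, and clustering refers to
this family. By construction, $V$ satisfies the following statement.
\begin{equation}\tag{$*$}\label{star}
 \parbox{0.82\textwidth}{Every set of packets that clusters at $0$ is captured
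 by $R_\alpha$ for all $\alpha$ in some club.}
\end{equation}
For a given set of packets, clustering at $0$ and being captured by $R_\alpha$
are absolute. In the next two lemmas we work in a ccc extension of $V$
satisfying \eqref{star}. The sets $W_k$ and $W'_\mu$ are still stationary
there.

\begin{lemma}\label{lem:maximal}
The family $\cP$ is maximal.
\end{lemma}

\begin{proof}
Suppose that $Q$ has infinite rank and $PQ$ is compact for all $P\in\cP$.
Approximating an orthonormal sequence in $\ran Q$, we find $v_n\in S$ with
$\|Pv_n\|\to0$ for all $P\in\cP$. The set of packets $\{\{v_n\}:n<\omega\}$
clusters at $0$, so it is captured by $R_\alpha$ for some plain $\alpha$. Each
vector belongs to only finitely many $S_m$. Hence
$\limsup_n\|R_\alpha v_n\|=1$, although $R_\alpha\in\cP$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\cX$ be a countable collection of sets of packets, all clustering at a
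weight $x$ with $d=d(x)>0$.
\begin{enumerate}
\item For every plain $\alpha$ in some club, all members of $\cX$ cluster at
$x+d\,\delta_{R_\alpha}$.
\item For uncountably many $P\in\cP$, all members of $\cX$ cluster at
$x+\frac d2\delta_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduce}, we may assume that $x=0$ and $d=1$. Let $\Gamma$ be a
club such that $R_\beta$ captures every $X\in\cX$ whenever $\beta\in\Gamma$.
Then (1) follows from Corollary~\ref{cor:count}(1).

For (2), choose $\mu$ such that $\Gamma\cap W_k\cap\mu$ is infinite for every
$k$. For $X\in\cX$, put
\[
 X_{k,l}=\{E\in X:E\subseteq S_l(Q_k^\mu)\}.
\]
Let $\beta\in\Gamma\cap W_k\cap\mu$. By \eqref{eq:Q} and \eqref{eq:compact},
$S_m(R_\beta)\subseteq S_l(Q_k^\mu)$ for large $m$, so $R_\beta$ captures
$X_{k,l}$. There are infinitely many such $\beta$. Thus $X_{k,l}$ clusters at
$0$ by Corollary~\ref{cor:count}(2).

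By \eqref{star}, there are stationarily many $\alpha\in W'_\mu$ such that
$R_\alpha$ captures all the countably many sets $X_{k,l}$. Fix such an $\alpha$
and $X\in\cX$. For all $k$ and $m$, the set $S_m(R_\alpha)\cap S_m(Q_k^\mu)$
includes a packet from $X$. By \eqref{eq:half}, so does every $N_m(x_k)$, where
\[
 x_k=\tfrac12\delta_{P_\alpha^+}+\tfrac12\delta_{P_{\alpha,k}^-}.
\]
These weights have defect zero, so Corollary~\ref{cor:count} shows that $X$
clusters at $\frac12\delta_{P_\alpha^+}$.
\end{proof}

\section{Destroying almost disjoint families}\label{sec:forcing}

We show that any infinite almost disjoint family can be made nonmaximal
without losing \eqref{star}. Until the end of Lemma~\ref{lem:step}, we work in
a ccc extension of $V$ satisfying CH and \eqref{star}. Fix an infinite almost
disjoint family $\cA$, and let $\cI$ be the proper ideal generated by $\cA$ and
the finite sets.

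An ideal $\cJ$ on $\omega$ is \emph{admissible} if it is $F_\sigma$, contains
the finite sets, and the ideal $\cI\vee\cJ$ generated by $\cI\cup\cJ$ is proper.
An ideal generated by countably many compact subsets of $2^\omega$ is
$F_\sigma$, and the union of a countable chain of admissible ideals is
admissible. For each admissible $\cJ$, fix increasing compact sets $\cJ(n)$
$(n\geq1)$ that contain $\varnothing$ and have union $\cJ$.

\begin{definition}
A \emph{relation} is a set $Y$ of pairs $(t,E)$, where $t\subseteq\omega$ is
finite and $E$ is a packet. For $O\subseteq S$, put
$Y|O=\{(t,E)\in Y:E\subseteq O\}$.

A set $C\subseteq\omega$ is \emph{$Y$-free} if no $(t,E)\in Y$ has
$t\subseteq C$. An ideal \emph{secures} $Y$ if it contains all $Y|O$-free sets,
for all neighborhoods $O$ of $0$.

Given an admissible $\cJ$, an integer $n\geq1$, and $B\subseteq\omega$, we call
$Y$ \emph{$(n,B)$-small} if $\omega$ is the union of $B$, a member of $\cJ(n)$,
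and at most $n$ sets that are $Y$-free. Otherwise $Y$ is \emph{$(n,B)$-large}.
\end{definition}

The $Y$-free sets form a compact family, which shrinks as $Y$ grows. The empty
relation is always small, so the following is a set of packets:
\[
 X(\cJ,Y,n,B)=\Bigl\{\bigcup_{(t,E)\in Z}E:
 Z\subseteq Y\text{ is finite and $(n,B)$-large}\Bigr\}.
\]

\begin{lemma}\label{lem:finite}
For $O\subseteq S$, the relation $Y|O$ is $(n,B)$-large if and only if $O$
includes a packet from $X(\cJ,Y,n,B)$.
\end{lemma}

\begin{proof}
The second condition says that some finite $Z\subseteq Y|O$ is large, and this
implies the first. Suppose that every finite $Z\subseteq Y|O$ is small. The
tuples $(J,C_1,\ldots,C_r)$ with $r\leq n$ that witness the smallness of $Z$ form
a nonempty compact set, which shrinks as $Z$ grows. A point common to all these
sets witnesses that $Y|O$ is small.
\end{proof}

A weight $x$ is \emph{good} for $(\cJ,Y)$ if $X(\cJ,Y,n,B)$ clusters at $x$ for
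all $n\geq1$ and $B\in\cI$. By Lemma~\ref{lem:finite}, this means that $\cI$,
$\cJ$, and the $Y|O$-free sets, with $O$ ranging over the neighborhoods of $x$,
together generate a proper ideal.

The next lemma is where the two cardinals differ. Two members of $\cP$ can
share the same vectors, whereas two members of $\cA$ have finite intersection.

\begin{lemma}\label{lem:key}
If $x$ is good for $(\cJ,Y)$ and $d=d(x)>0$, then $x+\frac d2\delta_P$ is good
for $(\cJ,Y)$ for uncountably many $P\in\cP$.
\end{lemma}

\begin{proof}
Write $x_P=x+\frac d2\delta_P$. Suppose that there is a countable set
$\cQ\supseteq\cP_0\cup\supp x$ such that $x_P$ is not good for any
$P\in\cP\setminus\cQ$. For each such $P$, choose a neighborhood
$O_P=N(x_P,F_P,\varepsilon_P)$ and a finite set $\cA_P\subseteq\cA$ such that
\begin{equation}\label{eq:bad}
 \omega\setminus\textstyle\bigcup\cA_P\text{ is covered by a member of $\cJ$
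 and finitely many $Y|O_P$-free sets.}
\end{equation}
Choose a stationary set $W$ of plain ordinals $\beta$, with $R_\beta\notin\cQ$,
on which the sets $F_{R_\beta}$ and the sets $\cA_{R_\beta}$ form
$\Delta$-systems. Call their roots $F_*$ and $\cA_*$, and put
$B=\bigcup\cA_*\in\cI$.

The sets $X(\cJ,Y,n,B)$, $n\geq1$, cluster at $x$. By
Lemma~\ref{lem:extend}(2), they all cluster at $x_P$ for some
$P\notin\cQ\cup F_*$. For all but finitely many $\beta\in W$,
\begin{equation}\label{eq:apart}
 R_\beta\notin F_P,\qquad P\notin F_{R_\beta},\qquad
 \cA_P\cap\cA_{R_\beta}\subseteq\cA_*.
\end{equation}
The weight $x_P$ has defect $d/2$. So Lemma~\ref{lem:extend}(1) gives
$\beta\in W$ satisfying \eqref{eq:apart} such that all the sets $X(\cJ,Y,n,B)$
cluster at
\[
 z=x+\tfrac d2\delta_P+\tfrac d2\delta_{R_\beta}.
\]

By \eqref{eq:apart}, $z$ agrees with $x_P$ on $F_P$ and with $x_{R_\beta}$ on
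$F_{R_\beta}$. Hence $O_P\cap O_{R_\beta}$ includes a neighborhood $O$ of $z$.
Since $\cA$ is almost disjoint, \eqref{eq:apart} also shows that
\[
 \Bigl(\bigcup\cA_P\cap\bigcup\cA_{R_\beta}\Bigr)\setminus B
\]
is finite. Combining \eqref{eq:bad} for $P$ and for $R_\beta$, we cover $\omega$
by $B$, a member of $\cJ$, and finitely many $Y|O$-free sets. Thus $Y|O$ is
$(n,B)$-small for some $n$. This contradicts Lemma~\ref{lem:finite}, because
$X(\cJ,Y,n,B)$ clusters at $z$.
\end{proof}

The counting estimate now removes the dependence on $\cI$.

\begin{lemma}\label{lem:seal}
If $\cJ$ is admissible and $\cI\vee\cJ$ secures $Y$, then some admissible
$\cJ'\supseteq\cJ$ secures $Y$.
\end{lemma}

\begin{proof}
We define increasing admissible ideals $\cJ_k$, with $\cJ_0=\cJ$, and weights
$x_k$. Given $\cJ_k$, the proper ideal $\cI\vee\cJ_k$ secures $Y$, so $0$ is good
for $(\cJ_k,Y)$. Applying Lemma~\ref{lem:key} $k$ times, we obtain a weight $x_k$
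of defect $2^{-k}$ that is good for $(\cJ_k,Y)$ and whose support is disjoint
from those of $x_0,\ldots,x_{k-1}$. Let $\cJ_{k+1}$ be generated by $\cJ_k$ and
the $Y|N_m(x_k)$-free sets, $m\geq1$. This ideal is $F_\sigma$, and it is
admissible because $x_k$ is good.

Put $\cJ'=\bigcup_k\cJ_k$. By Lemma~\ref{lem:count}, each neighborhood $O$ of $0$
includes some $N_m(x_k)$. Every $Y|O$-free set is then $Y|N_m(x_k)$-free and
belongs to $\cJ'$.
\end{proof}

\begin{lemma}\label{lem:ideal}
There is a maximal ideal $\mathcal L\supseteq\cI$ with the following property.
If $\mathcal L$ secures $Y$, then for every $\alpha$ in some club and every
$m\geq1$, all $Y|S_m(R_\alpha)$-free sets belong to $\mathcal L$.
\end{lemma}

\begin{proof}
By CH, enumerate all relations as $(Y_\xi)_{\xi<\omega_1}$. We construct a
continuous increasing chain of admissible ideals $\cJ_\alpha$, beginning with
the ideal of finite sets. At stage $\alpha$, put
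\[
 \cY_\alpha=\{Y_\xi:\xi<\alpha\text{ and }\cJ_{\xi+1}\text{ secures }Y_\xi\}.
\]
Consider the $F_\sigma$ ideal generated by $\cJ_\alpha$ and all
$Y|S_m(R_\alpha)$-free sets with $Y\in\cY_\alpha$ and $m\geq1$. If it is
admissible, denote it by $\cJ'_\alpha$ and call $\alpha$ \emph{successful}.
Otherwise let $\cJ'_\alpha=\cJ_\alpha$.

If $\cI\vee\cJ'_\alpha$ secures $Y_\alpha$, use Lemma~\ref{lem:seal} to choose an
admissible $\cJ_{\alpha+1}\supseteq\cJ'_\alpha$ that secures $Y_\alpha$. If not,
there are a neighborhood $O$ of $0$ and a $Y_\alpha|O$-free set
$C\notin\cI\vee\cJ'_\alpha$. Let $\cJ_{\alpha+1}$ be generated by $\cJ'_\alpha$
and $\omega\setminus C$. This ideal is admissible, and no proper ideal extending
it secures $Y_\alpha$.

Let $\mathcal L$ be a maximal ideal including $\cI$ and all the $\cJ_\alpha$. If
$\mathcal L$ secures $Y_\xi$, then so does $\cJ_{\xi+1}$, and the desired
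conclusion holds at every successful $\alpha>\xi$. It remains to prove the
following.

\begin{claim}
The successful ordinals include a club.
\end{claim}

\begin{proof}[Proof of the claim]
For each $\xi$ there is a countable family $\cB_\xi$ of subsets of $\omega$ such
that
\begin{enumerate}
\item[(a)] $\omega\setminus B\notin\cJ_\xi$ for every $B\in\cB_\xi$;
\item[(b)] for every $I\in\cI$, some $B\in\cB_\xi$ satisfies
$I\setminus B\in\cJ_\xi$.
\end{enumerate}
Indeed, if $\cA\setminus\cJ_\xi$ is infinite, take the complements of
$\aleph_0$ of its members. If it is finite, take the single set
$\bigcup(\cA\setminus\cJ_\xi)$, which satisfies (a) by admissibility.

Define the product of two relations by
\[
 Y*Y'=\{(t\cup t',E\cup E'):(t,E)\in Y,\ (t',E')\in Y'\}.
\]
For every $O\subseteq S$, a set is $(Y*Y')|O$-free exactly when it is $Y|O$-free
or $Y'|O$-free. Hence $\cJ_\xi$ secures every finite product $Y$ of members of
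$\cY_\xi$. By (a) and Lemma~\ref{lem:finite}, the set $X(\cJ_\xi,Y,n,B)$ clusters
at $0$ for every such $Y$, every $n\geq1$, and every $B\in\cB_\xi$. By
\eqref{star}, there is a club $\Gamma_\xi$ such that $R_\alpha$ captures these
countably many sets whenever $\alpha\in\Gamma_\xi$.

Let $\alpha$ be a limit ordinal in $\bigcap_{\xi<\alpha}\Gamma_\xi$. Such ordinals
form a club. Suppose that $\alpha$ is not successful. Then, for some $\xi<\alpha$
and $m\geq1$,
\[
 \omega=I\cup J\cup C_1\cup\dots\cup C_r,
\]
where $I\in\cI$, $J\in\cJ_\xi$, and each $C_i$ is $Y^i|S_m(R_\alpha)$-free for
some $Y^i\in\cY_\xi$. Here $r\geq1$, because $\cJ_\xi$ is admissible. Put
$Y=Y^1*\dots*Y^r$. By (b), the relation $Y|S_m(R_\alpha)$ is $(n,B)$-small
relative to $\cJ_\xi$ for some $n$ and some $B\in\cB_\xi$. But $R_\alpha$ captures
$X(\cJ_\xi,Y,n,B)$, which contradicts Lemma~\ref{lem:finite}.
\end{proof}
This completes the proof of the lemma.
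\end{proof}

\begin{lemma}\label{lem:step}
There is a nonprincipal ultrafilter $\cU$ such that $\mathbb M(\cU)$ forces that
$\cA$ is not maximal and that \eqref{star} holds.
\end{lemma}

\begin{proof}
Let $\cU$ be dual to the ideal $\mathcal L$ of Lemma~\ref{lem:ideal}. The generic
set is almost disjoint from every member of $\cA$.

Suppose that a condition $p$ forces that $\dot X$ is a set of packets clustering
at $0$. For each stem $s$ of a condition below $p$, put
\[
 Y^s=\{(t,E):\text{some condition with stem $s\cup t$ forces }E\in\dot X\}.
\]
Let $O$ be a neighborhood of $0$ and let $A\in\cU$. There is a condition
$(s,A')\leq p$ with $A'\subseteq A$, and some extension of it forces a particular
packet $E\subseteq O$ into $\dot X$. So $A$ is not $Y^s|O$-free. Thus
$\mathcal L$ secures $Y^s$.

Let $\alpha$ belong to the clubs given by Lemma~\ref{lem:ideal} for the countably
many relations $Y^s$. Fix $(s,A)\leq p$ and $m\geq1$. As $A\notin\mathcal L$,
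there is $(t,E)\in Y^s$ with $t\subseteq A$ and $E\subseteq S_m(R_\alpha)$. Let
$(s\cup t,A')$ force $E\in\dot X$. Then $(s\cup t,A\cap A')$ extends $(s,A)$ and
forces the same. By density, $p$ forces that $R_\alpha$ captures $\dot X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct $\cP$ in $V$ as in Section~\ref{sec:family}. We define a finite support
iteration $(\mathbb P_\gamma)_{\gamma\leq\omega_2}$. At stage $\gamma$, a
bookkeeping function supplies a name for an infinite almost disjoint family, and
we force with the poset given by Lemma~\ref{lem:step}. The iterands are ccc and
have size $\aleph_1$, so CH holds at each stage below $\omega_2$. To see that the
lemma always applies, we check by induction that every $\mathbb P_\gamma$ forces
\eqref{star}.

The successor case is Lemma~\ref{lem:step}. If $\gamma$ has uncountable
cofinality, every set of packets appears at an earlier stage, since there are
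only countably many packets.

Suppose that $\gamma$ is the supremum of a strictly increasing sequence
$(\gamma_n)_{n<\omega}$. Let $G$ be $\mathbb P_\gamma$-generic, put
$G_n=G\cap\mathbb P_{\gamma_n}$, and let $X=\dot X[G]$ cluster at $0$. In $V[G_n]$,
define
\[
 X_n=\{E:\text{some $p\in\mathbb P_\gamma$ with $p{\restriction}\gamma_n\in G_n$
 forces }E\in\dot X\}.
\]
This set includes $X$, so it clusters at $0$. By induction, there is a club in
$V[G]$ such that $R_\alpha$ captures every $X_n$ for all $\alpha$ in it. Fix such
an $\alpha$ and $m\geq1$. If $S_m(R_\alpha)$ includes no packet from $X$, then some
$q\in G$ forces this, and $q\in G_n$ for some $n$. Choose $E\in X_n$ with
$E\subseteq S_m(R_\alpha)$, and let $p$ witness that $E\in X_n$. The conditions $p$
and $q$ are compatible, a contradiction. Hence $R_\alpha$ captures $X$.

The final model satisfies $\mathfrak c\leq\aleph_2$. Since
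$2^{\aleph_1}=\aleph_2$ in $V$, the usual bookkeeping treats every infinite almost
disjoint family of size at most $\aleph_1$ in the final model. Therefore
$\fa=\mathfrak c=\aleph_2$. By \eqref{star} and Lemma~\ref{lem:maximal}, $\cP$ is
maximal, and Lemma~\ref{lem:lift}(2) gives $\fa^*=\aleph_1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

By Theorem~\ref{thm:main}, the equality in Question~\ref{q:main} is independent
of ZFC, since it holds under CH. We end with a consequence for diagonal
families and an application of the counting idea of \cite{Rodrigues}.

\begin{corollary}
It is consistent that no infinite maximal almost orthogonal family of least
size consists of compact perturbations of coordinate projections of a single
orthonormal basis.
\end{corollary}

\begin{proof}
The corresponding subsets of $\omega$ would form a maximal almost disjoint
family of size $\fa^*$. This is impossible when $\fa^*<\fa$.
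\end{proof}

If we only ask to diagonalize operators on some infinite set of coordinates,
then counting and slaloms, used together as in \cite{Rodrigues}, give exact
answers in ZFC.

Banakh \cite{Banakh} defined $\Delta$ as the least size of a family of
permutations of $\omega$ such that, for every infinite $A$, some member $\pi$
makes $\{n\in A:n\neq\pi(n)\in A\}$ infinite. For $\Sigma$, one requires instead
that for all infinite $A$ and $B$, some member makes $\pi[A]\cap B$ infinite. He
proved
\[
 \max\{\mathfrak b,\mathfrak s,\operatorname{cov}(\mathcal N)\}
 \leq\Delta\leq\Sigma\leq\nonM
\]
and asked whether the last three cardinals can differ. Mart\'inez-Celis and
\.Zuchowski \cite{MZ} showed that the first inequality can be strict.

The Hilbert space case of the Rosenthal numbers of \cite{KM} is
$\mathfrak{ros}(\ell_2)$. It is the least size of a family of infinite sets such
that, for every bounded operator $T$ with zero diagonal and every
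$\varepsilon>0$, some member $A$ satisfies
$\|\Pi_AT\Pi_A\|\leq\varepsilon\|T\|$. We know of no reference for the following
equalities.

\begin{proposition}
In ZFC, $\Delta=\Sigma=\nonM$ and $\mathfrak{ros}(\ell_2)=\covM$.
\end{proposition}

\begin{proof}
Put $r(n)=(n+1)(1+2\cdot4^n)$. An $r$-slalom is a sequence $\varphi$ of subsets of
$\omega$ with $|\varphi(n)|\leq r(n)$. Say that $e\in\omega^\omega$ avoids
$\varphi$ if $e(n)\notin\varphi(n)$ for almost all $n$. By Bartoszy\'nski's
characterizations \cite[Section~2.4]{BJ}, fewer than $\nonM$ such slaloms are
avoided by a single function, and some family of $\covM$ functions contains an
avoider for each $r$-slalom.

For an operator $T$ of norm at most one, with matrix $(T_{ik})$, let
\[
 \varphi_T(n)=\{0,\ldots,n\}\cup
 \{k:\max(|T_{ik}|,|T_{ki}|)>2^{-n}\text{ for some }i\leq n\}.
\]
By Bessel's inequality, each row and each column has at most $4^n$ entries of
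modulus greater than $2^{-n}$. So $\varphi_T$ is an $r$-slalom.

For $e\in\omega^\omega$, put $a_0=0$, $a_{j+1}=\max\{e(a_j),a_j+1\}$, and
$A_e=\{a_j:j<\omega\}$. If $e$ avoids $\varphi_T$, then
$a_{j+1}\notin\varphi_T(a_j)$ for large $j$. As $\sum_j2(j+1)4^{-j}$ converges,
\begin{equation}\label{eq:HS}
 \sum_{i,k\in A_e,\ i\neq k}|T_{ik}|^2<\infty.
\end{equation}
Applied to permutation matrices, this gives $\nonM\leq\Delta$, and Banakh's
inequalities give $\Delta=\Sigma=\nonM$.

If $T$ has zero diagonal, \eqref{eq:HS} shows that its compressions to the tails
of $A_e$ tend to zero in norm. Hence $\mathfrak{ros}(\ell_2)\leq\covM$.
Conversely, for each infinite $A$, the condition $\pi[A]\cap A\neq\varnothing$ is
open and dense in the Polish space of permutations without fixed points. Given
fewer than $\covM$ infinite sets, one permutation satisfies all these conditions.
Its matrix $T$ has zero diagonal, and $\|\Pi_AT\Pi_A\|=1$ for each of the given
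sets $A$.
\end{proof}

Our methods leave the remaining part of Question~\ref{q:main} open.

\begin{question}
Is $\fa<\fa^*$ consistent with ZFC?
\end{question}

\end{document}
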